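# Null subgroups that carry pseudofunctions: a sharp form of the Hart–Kunen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen found, in every infinite compact abelian group, a dense Haar null subgroup defined by statistical convergence of characters that is not covered by countably many sets of ordinary convergence. We show that the subgroup can be chosen so that it is not covered by countably many closed sets of uniqueness. We then determine exactly which analytic P-ideals can replace the density-zero ideal in this statement. In groups of unbounded exponent these are the tall ones. In groups of bounded exponent there is a sharp square-root threshold. We also prove a sharp Denjoy–Luzin theorem for closed sets of multiplicity, and identify all analytic ideals for which the original Hart–Kunen conclusion holds.

## 1. Introduction

Throughout, $X$ is an infinite compact abelian group, $\Gamma$ is its dual (written multiplicatively), $\mathbb T$ is the unit circle, and $\mathbb N=\{1,2,\dots\}$. The symbol $\varphi=(\varphi_n)$ denotes a sequence of **distinct** characters. Ideals on $\mathbb N$ are proper and contain all finite sets.

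For an ideal $\mathcal I$, define the subgroup
$$
D_{\mathcal I}(\varphi)=\{x\in X:\ \text{for some } A\in\mathcal I,\ \varphi_n(x)\to1 \text{ along } \mathbb N\setminus A\}.
$$
For infinite $B\subseteq\Gamma$, let $\widetilde C_B$ be the set of $x$ for which $(\gamma(x))_{\gamma\in B}$ converges, and let $C_B$ be the set where it converges to $1$. Let $\mathcal Z$ be the ideal of sets of asymptotic density zero.

**Theorem (Hart–Kunen [6]).** *For every $X$ there is $\varphi$ such that $D_{\mathcal Z}(\varphi)$ is dense, Haar null, and not covered by countably many sets $\widetilde C_B$.*

### Previous work

The closest later results concern the circle.

- Das and Ghosh [3] proved that $D_{\mathcal I}((z^{u_n}))$ is not contained in a single $C_B$ when $\mathcal I$ is a tall P-ideal and $(u_n)$ is increasing with $u_n\mid u_{n+1}$.
- Filipów, Kwela, Leonetti and Tryba [4] proved that, for tall translation-invariant $\mathcal I$, the group $\{z:\mathcal I\text{-}\lim z^{2^n}=1\}$ is not of the form $C_B$.
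- Leonetti [10] proved that the analytic P-ideals are exactly the ideals for which all subgroups of $\mathbb T$ defined by ideal convergence of characters are Polishable.

There is also an older line of work in harmonic analysis. A closed set is an **M-set** (set of multiplicity) if it supports a nonzero pseudofunction, and a **U-set** (set of uniqueness) otherwise. Definitions are recalled in §2. Following Piatetski-Shapiro, Körner [8] and Kaufman [7] constructed very thin closed M-sets in $\mathbb T$; see [11, 12] for accounts.

Their methods give M-sets on which suitable averages of characters tend uniformly to $1$. Hence there are sets of absolute convergence of multiplicity for *some* nonsummable coefficients. The mere existence of null subgroups containing M-sets is therefore classical, and the circle case of Theorem 1 is close to these constructions. To my knowledge, the exact criteria below are new, including on the circle.

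### Results

Call a set **σ-U** if it is covered by countably many closed U-sets. Every coset of every $\widetilde C_B$ is σ-U (Lemma 9), so the following theorem contains the Hart–Kunen theorem.

**Theorem 1.** *For every $X$ there is $\varphi$ such that $D_{\mathcal Z}(\varphi)$ is dense, Haar null, and contains a closed M-set. In particular, it is not σ-U.*

Theorem 1 is one case of a complete classification. By Solecki's theorem [14], every analytic P-ideal has the form
$$
\operatorname{Exh}(\nu)=\{A:\ \nu(A\cap[m,\infty))\to0 \text{ as } m\to\infty\}
$$
for a lower semicontinuous submeasure $\nu$. This means that $\nu$ is monotone, subadditive and finite on finite sets, that $\nu(\emptyset)=0$, and that $\nu(A)=\sup_m\nu(A\cap[1,m])$. An ideal is **tall** if every infinite set has an infinite subset in the ideal.

Let $J\subset\mathbb N$ be finite. Every real function $p$ on the subsets of $J$ is a unique multilinear polynomial in the variables $1_A(n)$:
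$$
p(A)=\sum_{F\subseteq A}c_F .
$$
Its **monomials** are the sets $F$ with $c_F\neq0$, and $\deg_\nu p$ is the largest value of $\nu$ on a monomial. Call $p$ a **test** if $p(\emptyset)=1$ and $|p(A)|\le\frac12$ for all $A\ne\emptyset$. Let $d_\nu(J)$ be the least $\nu$-degree of a test on $J$.

**Theorem 2.** *Let $\mathcal I=\operatorname{Exh}(\nu)$ be an analytic P-ideal. The following are equivalent.*

1. *For some $\varphi$, the group $D_{\mathcal I}(\varphi)$ is dense, Haar null, and contains a closed M-set.*
2. *For some $\varphi$, the group $D_{\mathcal I}(\varphi)$ is not σ-U.*
3. *Either $X$ has unbounded exponent and $\mathcal I$ is tall, or $X$ has bounded exponent and*
$$
\lim_{m\to\infty}\ \sup\{d_\nu(J):J\subset[m,\infty)\text{ finite}\}=0. \tag{$\star$}
$$

We evaluate $(\star)$ for two standard families. For $w_n>0$ with $\sum w_n=\infty$, let $\mathcal I_w=\{A:\sum_{n\in A}w_n<\infty\}$. For nondecreasing $g\to\infty$ with $1\le g(n)\le n$, let $\mathcal Z_g=\{A:|A\cap[1,n]|=o(g(n))\}$.

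**Corollary 3.** *The conditions of Theorem 2 hold exactly in the following cases.*

| Ideal | $X$ of unbounded exponent | $X$ of bounded exponent |
|---|---|---|
| $\mathcal I_w$ | $w_n\to0$ | $\sum w_n^2<\infty$ |
| $\mathcal Z_g$ | always | $g(n)/\sqrt n\to\infty$ |

Theorem 1 is the case $g(n)=n$.

For absolute convergence the threshold is the same in all groups. For $w_n\ge0$, consider the σ-compact subgroup
$$
N_w(\varphi)=\Big\{x:\sum_n w_n|1-\varphi_n(x)|<\infty\Big\}.
$$

**Theorem 4.**

(a) *If $\sum w_n^2=\infty$, then $N_w(\varphi)$ is σ-U for every $\varphi$.*

(b) *If $w_n>0$, $\sum w_n^2<\infty$ and $\sum w_n=\infty$, then for some $\varphi$ the group $N_w(\varphi)$ is dense, Haar null, and contains a closed M-set.*

The Denjoy–Luzin theorem says that absolute convergence of a trigonometric series on a set of positive measure forces summable coefficients. Theorem 4 gives its counterpart for M-sets.

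**Corollary 5.** *If $\sum(a_n\cos nx+b_n\sin nx)$ converges absolutely at every point of a closed M-set, then $\sum(|a_n|^2+|b_n|^2)<\infty$. Conversely, for every positive $w\in\ell^2$ there are positive integers $k_1<k_2<\cdots$ such that $\sum w_n\sin k_nx$ converges absolutely on a closed M-set.*

Finally, an ideal is **ω-hitting** if, for every countable family of infinite subsets of $\mathbb N$, some member of the ideal meets each of them in an infinite set.

**Theorem 6.** *Let $\mathcal I$ be an analytic ideal. There is $\varphi$ such that $D_{\mathcal I}(\varphi)$ is dense, Haar null, and not covered by countably many sets $\widetilde C_B$ if and only if $\mathcal I$ is ω-hitting.*

Tall P-ideals are ω-hitting. So in a group of bounded exponent, $\mathcal Z_{\sqrt n}$ satisfies the Hart–Kunen conclusion but fails the conditions of Theorem 2. Our conclusion is thus strictly stronger than theirs.

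## 2. An inequality for pseudomeasures

Let $\mathrm A(X)$ be the Banach algebra of absolutely convergent Fourier series on $X$. A **pseudomeasure** is a functional $S\in \mathrm A(X)^*$; its norm is $\|S\|=\sup_\gamma|S(\gamma)|$. It is a **pseudofunction** if $(S(\gamma))_\gamma\in c_0(\Gamma)$. A function $f\in \mathrm A(X)$ acts by integration as a pseudofunction of norm $\|\hat f\|_\infty$.

We use the following standard facts [5].

- The support of $S$ is the smallest closed set such that $S(f)=0$ whenever $f$ vanishes on a neighbourhood of that set.
- For $f\in \mathrm A(X)$ we have $\operatorname{supp}(fS)\subseteq\operatorname{supp}f\cap\operatorname{supp}S$.
- If $S$ is a pseudofunction, so is $fS$.

Multiplying by a character and a scalar, we see that every closed M-set supports a **normalized** pseudofunction, that is, one with $S(1)=\|S\|=1$.

We also use Bernstein's inequality: if a bounded continuous function $H$ on $\mathbb R$ has distributional Fourier transform supported in $[-C,C]$, then $\|H''\|_\infty\le C^2\|H\|_\infty$.

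**Lemma 7.** *A closed M-set is not σ-U.*

*Proof.* Let $S\ne0$ be a pseudofunction whose support is covered by closed sets $E_k$. By Baire's theorem there are an open set $O$ and an index $k$ with $\emptyset\ne O\cap\operatorname{supp}S\subseteq E_k$. Choose $f\in \mathrm A(X)$ supported in $O$ with $S(f)\neq0$. Then $fS$ is a nonzero pseudofunction supported in $E_k$. ∎

**Proposition 8.** *Let $\gamma_1,\dots,\gamma_N\in\Gamma$ and $w_1,\dots,w_N\ge0$. Let $S$ be a pseudomeasure such that $\sum w_n|1-\gamma_n|\le C$ on $\operatorname{supp}S$. Then*
$$
\Big|\sum_{n=1}^N w_n^2\,S\big(|1-\gamma_n|^2\big)\Big|\le 2C^2\|S\|.
$$

*Proof.* For $t\in\mathbb R$ and $\zeta,z\in\mathbb T$, put $k_t(\zeta)=e^{it\operatorname{Re}\zeta}$ and
$$
u_t(z)=\int_{\mathbb T}e^{it\operatorname{Re}(\zeta(1-z))}\,d\zeta
=\int_{\mathbb T}k_t(\zeta)\overline{k_t(\zeta z)}\,d\zeta
=\sum_{m\in\mathbb Z}|\hat k_t(m)|^2z^{-m}.
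$$
Here and below Haar measures are normalized. By Parseval's identity, $\|u_t\|_{\mathrm A(\mathbb T)}=1$. Hence the function
$$
H(t)=S\Big(\prod_n u_{w_nt}\circ\gamma_n\Big)
$$
satisfies $|H(t)|\le\|S\|$ for all real $t$.

For $\zeta\in\mathbb T^N$, let $f_\zeta=\sum_n w_n\operatorname{Re}(\zeta_n(1-\gamma_n))$. This is a real trigonometric polynomial with $|f_\zeta|\le C$ on $\operatorname{supp}S$, and
$$
H(t)=\int_{\mathbb T^N}S(e^{itf_\zeta})\,d\zeta .
$$
Since $\|k_t\|_{\mathrm A(\mathbb T)}=O(1+|t|)$, we have $\|e^{itf_\zeta}\|_{\mathrm A(X)}=O((1+|t|)^N)$ uniformly in $\zeta$.

Let $v$ be a Schwartz function such that $V(s)=\int v(t)e^{its}\,dt$ vanishes near $[-C,C]$. By the last estimate, $V\circ f_\zeta=\int v(t)e^{itf_\zeta}\,dt$ converges in $\mathrm A(X)$. This function vanishes near $\operatorname{supp}S$, so Fubini's theorem gives
$$
\int v(t)H(t)\,dt=\int_{\mathbb T^N} S(V\circ f_\zeta)\,d\zeta=0 .
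$$
Thus the Fourier transform of $H$ is supported in $[-C,C]$, and $|H''(0)|\le C^2\|S\|$. Expanding the exponential in $\mathrm A(X)$ gives
$$
H''(0)=-\int_{\mathbb T^N} S(f_\zeta^2)\,d\zeta=-\frac12\sum_n w_n^2\,S\big(|1-\gamma_n|^2\big),
$$
which proves the inequality. ∎

If $S$ is a normalized pseudofunction, then
$$
S(|1-\gamma|^2)=2-S(\gamma)-S(\bar\gamma). \tag{1}
$$
This has nonnegative real part, and it tends to $2$ along every sequence of distinct characters.

**Proof of Theorem 4(a).** The group $N_w(\varphi)$ is the union of the closed sets $\{x:\sum w_n|1-\varphi_n(x)|\le C\}$, $C\in\mathbb N$. If one of them supports a normalized pseudofunction $S$, then Proposition 8 gives
$$
\sum_n w_n^2\operatorname{Re}S(|1-\varphi_n|^2)\le2C^2 .
$$
By (1), this forces $\sum w_n^2<\infty$. ∎

**Lemma 9.** *For every infinite $B\subseteq\Gamma$ there is a countably infinite $B'$ with $\widetilde C_B\subseteq C_{B'}$. Every coset of $\widetilde C_B$ is σ-U.*

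*Proof.* Recursively choose distinct $b_1,b_1',b_2,b_2',\ldots\in B$ so that the quotients $\beta_j=b_j/b_j'$ are distinct. Take $B'=\{\beta_j:j\in\mathbb N\}$. Then
$$
\widetilde C_B\subseteq C_{B'}\subseteq\bigcup_m\{x:|1-\beta_j(x)|\le\tfrac12\text{ for all }j\ge m\}.
$$
If one of these closed sets supported a normalized pseudofunction $S$, Proposition 8 with $N=1$ would give $|S(|1-\beta_j|^2)|\le\frac12$ for all large $j$. This contradicts (1). Translates of U-sets are U-sets, so the same conclusion holds for cosets. ∎

## 3. Dissociate sequences

We first fix a nontrivial closed subgroup $K\le\mathbb T$ and characters $\psi_j:X\to K$ such that
$$
\text{for each }\chi\in\widehat K\setminus\{1\},\ \ \chi\circ\psi_j\text{ eventually leaves every finite subset of }\Gamma. \tag{2}
$$

- Suppose $X$, equivalently $\Gamma$, has unbounded exponent. Take $K=\mathbb T$. If $\Gamma$ has an element $\psi$ of infinite order, put $\psi_j=\psi^j$. Otherwise choose $\psi_j$ with orders tending to infinity.
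- Suppose $\Gamma$ has bounded exponent. It is then a direct sum of cyclic groups, so it has infinitely many elements of some prime order $r$. Let the $\psi_j$ be distinct such elements, and let $K$ be the group of $r$-th roots of unity.

**Lemma 10.** *Let $\Theta\subset\Gamma$, $\Xi\subseteq\widehat K$ and $J\subset\mathbb N$ be finite. We can choose $\varphi_n$, $n\in J$, among the $\psi_j$ so that the map*
$$
(\gamma,(\chi_n))\mapsto\gamma\prod_{n\in J}\chi_n\circ\varphi_n
$$
*is injective on $\Theta\times\Xi^J$. The chosen indices $j$ may be taken increasing and arbitrarily large.*

*Proof.* For one index, use (2) to choose $\psi_j$ with $\chi\circ\psi_j\notin\Theta\Theta^{-1}$ for all $\chi\in\Xi\Xi^{-1}\setminus\{1\}$. Replace $\Theta$ by $\Theta\cdot\{\chi\circ\psi_j:\chi\in\Xi\}$ and repeat. ∎

Fix nonnegative trigonometric polynomials $\kappa_n$ on $K$ with
$$
\int_K\kappa_n=1,\qquad \int_K|1-z|^2\kappa_n(z)\,dz\le4^{-n},\qquad|\hat\kappa_n(\chi)|<1\quad(\chi\ne1).
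$$
On $\mathbb T$, use Fejér kernels. On finite $K$, use $(1-\eta)|K|1_{\{1\}}+\eta$ with $\eta>0$ small. Let $\Lambda_n\subseteq\widehat K$ be a finite symmetric set containing $1$, the character $z\mapsto z$, and the spectrum of $\kappa_n$.

Call a sequence of characters $\varphi_n:X\to K$ **dissociate** if the products $\prod_n\chi_n\circ\varphi_n$, with $\chi_n\in\Lambda_n\Lambda_n$ and almost all $\chi_n=1$, are distinct for distinct $(\chi_n)$. Such sequences exist by Lemma 10, and their terms are distinct.

**Lemma 11.** *Let $\varphi$ be dissociate.*

(a) *$D_{\mathcal I}(\varphi)$ is dense and Haar null for every analytic ideal $\mathcal I$. So is $N_w(\varphi)$ for every bounded $w\ge0$ with $\sum w_n=\infty$.*

(b) *If $\mathcal I$ is ω-hitting, then $D_{\mathcal I}(\varphi)$ is not covered by countably many sets $\widetilde C_B$.*

*Proof.* We use Riesz products. For $A\subseteq\mathbb N$, let $\Omega_A$ be the set of finite products $\prod\chi_n\circ\varphi_n$ with $\chi_n\in\Lambda_n$ for all $n$ and $\chi_n=1$ for $n\in A$. This set is symmetric.

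By dissociateness, the functions $\prod_{n\le N,\,n\notin A}\kappa_n\circ\varphi_n$ are probability densities whose Fourier coefficients stabilize as $N\to\infty$. They converge weak\* to a probability measure $\mu_A$. Its Fourier transform equals $\prod\hat\kappa_n(\chi_n)$ on $\Omega_A$ and vanishes elsewhere. In particular, $\int|1-\varphi_n|^2\,d\mu_A\le4^{-n}$ for $n\notin A$. Therefore
$$
\sum_{n\notin A}|1-\varphi_n(x)|<\infty\qquad\text{for }\mu_A\text{-almost every }x. \tag{3}
$$

(a) Let $Y$ be one of the subgroups in question. By (3), $\mu_\emptyset$ is concentrated on $Y$. A character equal to $1$ on $Y$ therefore has $\mu_\emptyset$-coefficient $1$, and so is trivial. Hence $Y$ is dense.

Fix $z_0\in K\setminus\{1\}$. Repeating the construction with $\kappa_n(\bar z_0z)$ in place of $\kappa_n(z)$ gives a point $x$ with $\varphi_n(x)\to z_0$. Hence $Y\ne X$.

The set $Y$ is the preimage of an analytic subset of $\mathbb T^{\mathbb N}$ under the continuous map $x\mapsto(\varphi_n(x))$, so it is Haar measurable. If it had positive measure, it would be open by Steinhaus's theorem, and hence closed. This is impossible for a proper dense subgroup.

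(b) We claim that for each countably infinite $B$ there is an infinite $A_B\subseteq\mathbb N$ such that $\mu_A(C_B)=0$ whenever $A\cap A_B$ is infinite.

To prove $\mu_A(C_B)=0$, it suffices to find distinct $\beta_k\in B$ such that
$$
\text{for each }\gamma\in\Gamma,\qquad\gamma\beta_k\notin\Omega_A\ \text{ for all large }k. \tag{4}
$$
Indeed, (4) gives $\int f\beta_k\,d\mu_A\to0$ for trigonometric polynomials $f$, and hence for all $f\in L^1(\mu_A)$. For $f=1_{C_B}$, these integrals tend to $\mu_A(C_B)$.

If $\gamma B\cap\Omega_\emptyset$ is finite for every $\gamma$, any enumeration of $B$ satisfies (4), and we take $A_B=\mathbb N$.

Otherwise, fix $\gamma_0$ with $\gamma_0B\cap\Omega_\emptyset$ infinite. Since each $\Lambda_n$ is finite, there are an infinite set $A_B$ and distinct $b_n\in B$, $n\in A_B$, such that $\gamma_0b_n$ lies in $\Omega_\emptyset$ and has its last nontrivial factor at index $n$. Suppose $n\in A\cap A_B$ and $\gamma b_n\in\Omega_A$. Then
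$$
\gamma_0\gamma^{-1}=(\gamma_0b_n)(\gamma b_n)^{-1}
$$
is a finite product $\prod\chi_i\circ\varphi_i$ with $\chi_i\in\Lambda_i\Lambda_i$ and $\chi_n\ne1$. Such a representation is unique, so for fixed $\gamma$ this happens for only finitely many $n$. Thus $(b_n)_{n\in A\cap A_B}$ satisfies (4), proving the claim.

Now let $B_1,B_2,\dots$ be infinite sets of characters, and take $B_k'$ as in Lemma 9. Choose $A\in\mathcal I$ meeting every $A_{B_k'}$ in an infinite set. By (3) and the claim, $\mu_A$-almost every point lies in $D_{\mathcal I}(\varphi)\setminus\bigcup_k\widetilde C_{B_k}$. ∎

**Proof of Theorem 6.** Sufficiency is Lemma 11. If $\mathcal I$ is not ω-hitting, there are infinite sets $A_k$ such that each member of $\mathcal I$ has finite intersection with some $A_k$. Then, for every $\varphi$,
$$
D_{\mathcal I}(\varphi)\subseteq\bigcup_kC_{\{\varphi_n:\,n\in A_k\}}.\qquad∎
$$

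## 4. Two polynomial lemmas

Note that $\deg_\nu(pq)\le\deg_\nu p+\deg_\nu q$. We regard positive weights $w_n$ as the measure $w(F)=\sum_{n\in F}w_n$.

For equal weights, the next lemma is the Nisan–Szegedy theorem on the approximate degree of OR [13]. The weighted upper bound is the polynomial counterpart, in the sense of [2], of Ambainis's variable-time quantum search [1]. We give a direct proof. Its telescoping step is modelled on the effective spectral gap argument of [9].

**Lemma 12.** *Let $J$ be finite and nonempty, let $w_n>0$, and put $\sigma=(\sum_{n\in J}w_n^2)^{1/2}$. Then*
$$
\sigma/2\le d_w(J)\le112\,\sigma .
$$

*Proof of the lower bound.* Let $p$ be a test. As a multilinear polynomial, it is bounded by $1$ in absolute value on $[0,1]^J$. Substitute $\sin^2(w_nt/2)$ for its $n$-th variable. The resulting function $H(t)$ is bounded by $1$, and its frequencies have absolute value at most $\deg_wp$. Moreover,
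$$
H''(0)=\tfrac12\sum_nw_n^2\big(p(\{n\})-1\big)\le-\sigma^2/4 .
$$
Bernstein's inequality gives $\deg_wp\ge\sigma/2$.

*Proof of the upper bound.* Choose $M$ so large that the integers $l_n=\lceil Mw_n\rceil$ satisfy $l_n\le2Mw_n$. Put $s=(\sum_{n\in J}l_n^2)^{1/2}$, so that $1\le s\le2M\sigma$. It suffices to find a test each of whose monomials $F$ satisfies $\sum_{n\in F}l_n\le56s$.

Let $L=\lceil6s\rceil\le7s$. Add an index $0$ with $l_0=L+1$. Consider the real Euclidean space with orthonormal basis
$$
e_{n,i},\qquad n\in J\cup\{0\},\quad0\le i<l_n .
$$
Put $a_0=\sqrt L$ and $a_n=\sqrt{l_n}$ for $n\in J$. Let $W$ be the span of the vectors $e_{n,0}$, and let $a=\sum_na_ne_{n,0}\in W$. Let $R$ be the orthogonal map that fixes $a$, fixes $W^\perp$ pointwise, and equals $-1$ on $W\cap a^\perp$.

For $A\subseteq J$, put $\epsilon_n=1-2\cdot1_A(n)$, so that $\epsilon_0=1$. Define an orthogonal map $V_A$ by
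$$
V_Ae_{n,i}=e_{n,i+1}\quad(i<l_n-1),\qquad V_Ae_{n,l_n-1}=\epsilon_ne_{n,0}.
$$
Set
$$
U_A=RV_A,\qquad e=L^{-1/2}\sum_{i=1}^Le_{0,i},\qquad p_0(A)=\frac1{8L}\sum_{t=0}^{8L-1}\langle U_A^te,e\rangle .
$$

*The empty set.* The vector $u=\sum_{n,i}a_ne_{n,i}$ is fixed by $U_\emptyset$, and $\langle u,e\rangle=L$. The vector $y=u/L-e$ satisfies
$$
\|y\|^2=(L+s^2)/L^2\le\tfrac16+\tfrac1{36}<\tfrac14 .
$$
Hence $\langle U_\emptyset^te,e\rangle=1-\langle U_\emptyset^ty,e\rangle\ge\frac12$, and so $p_0(\emptyset)\ge\frac12$.

*Nonempty sets.* Fix $m\in A$ and put
$$
v=\sum_{i=0}^L\frac{i-L/2}{\sqrt L}\,e_{0,i}+\frac{L}{2\sqrt{l_m}}\sum_{i=0}^{l_m-1}e_{m,i}.
$$
The $W$-component of $v$ is $b=-\frac{\sqrt L}2e_{0,0}+\frac L{2\sqrt{l_m}}e_{m,0}$, which is orthogonal to $a$. The $W$-component of $V_Av$ is $-b$, so that of $U_Av$ is $b$. Comparing the remaining coordinates gives $v-U_Av=e$. Also,
$$
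\|v\|^2\le(L+1)L/4+L^2/4\le L^2 .
$$
The sum defining $p_0(A)$ now telescopes, and $|p_0(A)|\le2\|v\|/(8L)\le\frac14$. Thus $p_0/p_0(\emptyset)$ is a test.

*The degree.* Expand $\langle U_A^te,e\rangle$ as a sum over paths of $t$ steps through the basis, starting at some $e_{0,i}$. From $e_{n,i}$ with $i<l_n-1$, a path must move to $e_{n,i+1}$. From $e_{n,l_n-1}$, it moves to some $e_{n',0}$ and acquires the factor $\epsilon_n$ times a number independent of $A$.

A path that acquires $\epsilon_n$, with $n\in J$, must therefore take a step from each of $e_{n,0},\dots,e_{n,l_n-1}$. So every monomial $F$ of $p_0$ satisfies $\sum_{n\in F}l_n<8L\le56s$. ∎

The next lemma accounts for the different behaviour in unbounded exponent. With geometric damping, the degree can be made independent of $|J|$.

**Lemma 13.** *For $0<\rho<1$ and $\delta>0$ there is a real polynomial $P$ with $P(0)=1$ and $|P(t)|\rho^t\le\delta$ for all integers $t\ge1$.*

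*Proof.* Suppose $(c_t)_{t\ge0}\in\ell^1$ annihilates all sequences $(P(t)\rho^t)_{t\ge0}$. Then all derivatives of $\sum c_tz^t$ vanish at the interior point $z=\rho$ of the unit disc, so $c=0$. By the Hahn–Banach theorem, these sequences are dense in $c_0$. Approximate $(1,0,0,\dots)$ closely enough and divide by $P(0)$. ∎

## 5. Construction of M-sets

An **$\varepsilon$-bump** is a function $h\in \mathrm A(K)$ with $h\ge0$, $\int h=1$, and support in $\{z:|1-z|\le\varepsilon\}$. Put
$$
\rho(h)=\sup_{\chi\ne1}|\hat h(\chi)|\le1 .
$$
Bumps exist for every $\varepsilon>0$. On finite $K$, take $|K|1_{\{1\}}$. On $\mathbb T$, take a triangle function; in that case $0<\rho(h)<1$.

The proof of the next proposition uses the classical infinite-product scheme of [7, 11].

**Proposition 14.** *Let $m_1<m_2<\cdots$ and $J_j=[m_j,m_{j+1})$. For each $j$, let $h_j$ be an $\varepsilon_j$-bump, and let $p_j$ be a real function on the subsets of $J_j$ with*
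$$
p_j(\emptyset)=1,\qquad|p_j(A)|\,\rho(h_j)^{|A|}\le8^{-j}\quad(A\ne\emptyset). \tag{5}
$$
*Then there are a dissociate $\varphi$ and a closed M-set $E$ with the following property. For every $x\in E$ and every $j$, there is a monomial $F_j$ of $p_j$ such that*
$$
|1-\varphi_n(x)|\le\varepsilon_j\qquad(n\in J_j\setminus F_j). \tag{6}
$$

*Proof.* Write $p_j(A)=\sum_{F\subseteq A}c_F$, and define $G_j\in \mathrm A(K^{J_j})$ by
$$
G_j(z)=\sum_{F\subseteq J_j}c_F\prod_{n\in F}(h_j(z_n)-1)\prod_{n\in J_j\setminus F}h_j(z_n).
$$
The Fourier transform of $h_j-1$ vanishes at the trivial character and agrees with $\hat h_j$ elsewhere. Hence
$$
\widehat G_j((\chi_n))=p_j(\{n:\chi_n\ne1\})\prod_n\hat h_j(\chi_n).
$$
By (5), all Fourier coefficients of $G_j-1$ have modulus at most $8^{-j}$. Also, for each $z\in\operatorname{supp}G_j$ there is a monomial $F$ of $p_j$ with $|1-z_n|\le\varepsilon_j$ for all $n\in J_j\setminus F$.

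Use Lemma 10 to choose a dissociate initial segment $(\varphi_n)_{n<m_1}$, and put $f_0=1$. Suppose $f_{j-1}\in \mathrm A(X)$ and $(\varphi_n)_{n<m_j}$ have been chosen. The function
$$
(x,z)\mapsto f_{j-1}(x)\,(G_j(z)-1)
$$
belongs to $\mathrm A(X\times K^{J_j})$, and its coefficients have modulus at most $8^{-j}\|\hat f_{j-1}\|_\infty$. Choose finite $\Theta\subset\Gamma$ and $\Xi\subseteq\widehat K$ so that the moduli of its coefficients outside $\Theta\times\Xi^{J_j}$ sum to at most $8^{-j}$.

Enlarge $\Theta$ to contain all products $\prod_{n<m_j}\chi_n\circ\varphi_n$ with $\chi_n\in\Lambda_n\Lambda_n$. Enlarge $\Xi$ to contain $\Lambda_n\Lambda_n$ for all $n\in J_j$. Now choose $\Phi_j=(\varphi_n)_{n\in J_j}$ by Lemma 10. The extended sequence is still dissociate. Put
$$
f_j=f_{j-1}\cdot(G_j\circ\Phi_j)\in \mathrm A(X).
$$

By injectivity, each Fourier coefficient of $f_j-f_{j-1}$ receives at most one contribution from $\Theta\times\Xi^{J_j}$. Thus
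$$
\|\hat f_j-\hat f_{j-1}\|_\infty\le8^{-j}\big(\|\hat f_{j-1}\|_\infty+1\big).
$$
By induction, $\|\hat f_j\|_\infty\le2$ and $\|\hat f_j-\hat f_{j-1}\|_\infty\le3\cdot8^{-j}$. So $f_j$ converges in pseudomeasure norm to a pseudofunction $S$ with $\|S-f_0\|\le3/7$. In particular, $S\ne0$.

For $k\ge j$, the function $f_k$ vanishes outside the closed set $\Phi_j^{-1}(\operatorname{supp}G_j)$. Hence $E=\operatorname{supp}S$ lies in each of these sets, which gives (6). ∎

If $p$ is a test on $J_j$, then $p_j=p^{3j}$ satisfies (5) for every bump, and
$$
\deg_\nu p_j\le3j\deg_\nu p. \tag{7}
$$

## 6. Proofs of the remaining results

**Proof of Theorem 4(b).** Choose $m_1<m_2<\cdots$ with
$$
336\,j\Big(\sum_{n\ge m_j}w_n^2\Big)^{1/2}\le2^{-j}.
$$
By Lemma 12 and (7), there are $p_j$ satisfying (5) with $\deg_wp_j\le2^{-j}$. Choose $\varepsilon_j$ with $\varepsilon_jw(J_j)\le2^{-j}$, and apply Proposition 14. For $x\in E$,
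$$
\sum_{n\in J_j}w_n|1-\varphi_n(x)|\le2w(F_j)+\varepsilon_jw(J_j)\le3\cdot2^{-j}.
$$
Thus $E\subseteq N_w(\varphi)$. This group is dense and null by Lemma 11(a). ∎

**Proof of Corollary 5.** Translation preserves M-sets and the quantities $|a_n|^2+|b_n|^2$, so we may assume that the M-set $E$ contains $0$. Then $\sum|a_n|<\infty$. It follows that
$$
\sum|b_n|\,|1-e^{2inx}|=2\sum|b_n\sin nx|<\infty\qquad(x\in E).
$$
Theorem 4(a) and Lemma 7 give $\sum|b_n|^2<\infty$.

The converse is trivial if $w\in\ell^1$. Otherwise, run the proof of Theorem 4(b) with $\psi_j(x)=e^{ijx}$ and increasing indices, and use $|\sin kx|\le|1-e^{ikx}|$. ∎

**Proof of Theorem 2.** The implication 1 ⇒ 2 is Lemma 7.

*3 ⇒ 1.* We construct data for Proposition 14 with $\varepsilon_j=1/j$ and $\deg_\nu p_j\le2^{-j}$.

Suppose first that $(\star)$ holds. Choose increasing $m_j$ so that $d_\nu(J)\le2^{-j}/(3j)$ for all finite $J\subset[m_j,\infty)$, and use (7).

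Suppose instead that $X$ has unbounded exponent and $\mathcal I$ is tall. Then $\nu(\{n\})\to0$, because a set on which $\nu(\{n\})\ge c>0$ has no infinite subset in $\mathcal I$. Since $K=\mathbb T$, we can choose $(1/j)$-bumps $h_j$ with $0<\rho(h_j)<1$. Let $P_j$ be given by Lemma 13 for $\rho=\rho(h_j)$ and $\delta=8^{-j}$. Then choose increasing $m_j$ so that
$$
(\deg P_j)\,\nu(\{n\})\le2^{-j}\qquad(n\ge m_j).
$$
The function $p_j(A)=P_j(|A|)$ satisfies (5). Its monomials have at most $\deg P_j$ elements, so $\deg_\nu p_j\le2^{-j}$.

In either case, take $\varphi$ and $E$ from Proposition 14. Given $x\in E$, let $A=\bigcup_jF_j$, with $F_j$ as in (6). A lower semicontinuous submeasure is countably subadditive, so
$$
\nu(A\cap[m_k,\infty))\le\sum_{j\ge k}2^{-j}\to0 .
$$
Thus $A\in\mathcal I$, and $\varphi_n(x)\to1$ along $\mathbb N\setminus A$ by (6). Hence $E\subseteq D_{\mathcal I}(\varphi)$. This group is dense and null by Lemma 11(a).

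*2 ⇒ 3.* Let $\varphi$ be any sequence for which $D_{\mathcal I}(\varphi)$ is not σ-U. If $\mathcal I$ were not tall, some infinite $A_0$ would meet every member of $\mathcal I$ in a finite set. Then $D_{\mathcal I}(\varphi)\subseteq C_{\{\varphi_n:\,n\in A_0\}}$, contrary to Lemma 9. This settles the case of unbounded exponent.

Now let $X$ have bounded exponent. All characters then take values in one finite group, so they are locally constant. Writing $Z(x)=\{n:\varphi_n(x)\ne1\}$, we have
$$
D_{\mathcal I}(\varphi)=\{x:Z(x)\in\mathcal I\}.
$$
Fix $\eta>0$. The sets
$$
E_m=\{x:\nu(Z(x)\cap[m,\infty))\le\eta\}
$$
are closed by lower semicontinuity, and they cover $D_{\mathcal I}(\varphi)$. So some $E_m$ supports a normalized pseudofunction $S$.

The set $\Delta=\{\gamma:|S(\gamma)|>\frac12\}$ is finite. Choose $m'\ge m$ with $\varphi_n\notin\Delta\Delta^{-1}$ for all $n\ge m'$. For finite $J\subset[m',\infty)$ and $A\subseteq J$, put
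$$
p(A)=\operatorname{Re}S\Big(\prod_{n\in A}\frac{1+\varphi_n}2\Big)
=\sum_{F\subseteq A}\operatorname{Re}S\Big(\prod_{n\in F}\frac{\varphi_n-1}2\Big).
$$
Then $p(\emptyset)=1$. If $\nu(F)>\eta$, the product over $F$ vanishes on $E_m$. Being locally constant, it vanishes on a neighbourhood of $E_m$, so $S$ annihilates it. Hence $\deg_\nu p\le\eta$.

Suppose $A\neq\emptyset$, and fix $k\in A$. The number $p(A)$ is the average of $\operatorname{Re}S(\prod_{n\in F}\varphi_n)$ over all $F\subseteq A$. Pair each $F\subseteq A\setminus\{k\}$ with $F\cup\{k\}$. The two corresponding characters have quotient $\varphi_k$, so at most one of them lies in $\Delta$. Therefore
$$
|p(A)|\le\tfrac12\big(1+\tfrac12\big)=\tfrac34 .
$$
It follows that $p^3$ is a test, and $d_\nu(J)\le3\eta$ for every finite $J\subset[m',\infty)$. This proves $(\star)$. ∎

**Proof of Corollary 3 and Theorem 1.** We have $\mathcal I_w=\operatorname{Exh}(w)$. This ideal is tall exactly when $w_n\to0$. By Lemma 12, it satisfies $(\star)$ exactly when $\sum w_n^2<\infty$.

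Next, $\mathcal Z_g=\operatorname{Exh}(\nu)$ for
$$
\nu(A)=\sup_n\frac{|A\cap[1,n]|}{g(n)} .
$$
This ideal is tall, since $\nu(\{n\})=1/g(n)\to0$.

For $F\subseteq[m,n]$ we have $\nu(F)\ge|F|/g(n)$. Lemma 12 therefore gives
$$
d_\nu([m,n])\ge\frac{\sqrt{n-m+1}}{2g(n)} .
$$
So $(\star)$ implies $\sqrt n/g(n)\to0$.

Conversely, let $J\subset[2^k,\infty)$ be finite. On each nonempty piece $J\cap[2^i,2^{i+1})$, Lemma 12 with unit weights gives a test whose monomials have at most $112\cdot2^{i/2}$ elements. The product of these tests is a test on $J$. Each of its monomials $F$ satisfies
$$
|F\cap[1,n]|\le112\sum_{2^i\le n}2^{i/2}\le400\sqrt n ,
$$
and $F\cap[1,n]=\emptyset$ for $n<2^k$. Hence
$$
d_\nu(J)\le400\sup_{n\ge2^k}\frac{\sqrt n}{g(n)} .
$$
So $\sqrt n/g(n)\to0$ implies $(\star)$. This proves Corollary 3. Taking $g(n)=n$ proves Theorem 1. ∎

**Remark.** The pseudofunction in Theorem 1 can never be a measure. Suppose that a complex measure $\mu$ is concentrated on $D_{\mathcal Z}(\varphi)$ and that $\hat\mu\in c_0(\Gamma)$. The averages $N^{-1}\sum_{n\le N}\varphi_n$ tend boundedly to $1$ on $D_{\mathcal Z}(\varphi)$. So for every $\gamma\in\Gamma$,
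$$
\int\gamma\,d\mu=\lim_{N\to\infty}\frac1N\sum_{n\le N}\int\gamma\varphi_n\,d\mu=0,
$$
and therefore $\mu=0$.
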